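\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rep}{\mathsf{Rep}}

\title{Comparing the Splittings of a Higher Vector Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A normal cleavage turns a higher vector bundle over a higher Lie groupoid into a
representation up to homotopy. Trentinaglia proved that any two cleavages give
isomorphic representations, so that every higher Lie groupoid has a well-defined
adjoint representation. We give a short proof of this theorem in full generality.
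The two cleavages are the ends of a single cleavage over the product of the base
with the pair groupoid of two points. Splitting by this cleavage and summing over
prisms yields an explicit isomorphism.
\end{abstract}

\tableofcontents

\section{Introduction}

A Lie group acts canonically on its Lie algebra. For a Lie groupoid the
corresponding action exists only up to homotopy, and one must choose a connection
to write it down. Arias Abad and Crainic \cite{AC} constructed this adjoint
representation and showed that its isomorphism class does not depend on the
connection. Gracia-Saz and Mehta \cite{GM} did the same for the representation
obtained by splitting an arbitrary VB-groupoid.

Over a higher Lie groupoid $G$, VB-groupoids are replaced by \emph{higher vector
bundles} $V\to G$, and connections by \emph{cleavages}, which are smooth linear
choices of horn fillers. Del Hoyo and Trentinaglia \cite{HT} relate representations
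up to homotopy to bundles carrying a cleavage of a special kind. A tangent bundle
need not have a cleavage of that kind \cite[\S3.3]{T}, but there is a splitting
construction that accepts any \emph{normal} cleavage \cite[\S3.2]{T}. The main
theorem of Trentinaglia's paper \cite[Thm.~4.1]{T} says that its outcome is unique
up to isomorphism.

The proof in \cite{T}, the only one we know of in this generality, develops a
second splitting construction, for morphisms. It introduces a family of
interpolation complexes and solves a recursive lifting problem on them. It then
computes their signed boundaries and equips them with cleavages that respect
degeneracies. A mapping cone argument shows that the resulting intertwiner is
invertible.

We show that the splitting of \emph{objects} already contains the comparison. Let
$J$ be the nerve of the pair groupoid of $\{0,1\}$. The manifold $(G\times J)_n$ is
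a disjoint union of copies of $G_n$, and the definition of a normal cleavage
imposes no relation between the fillers chosen over different copies. We may
therefore use one cleavage of $V$ on some copies and another on the rest. Splitting
$V\times J\to G\times J$ gives a representation $T$ whose two ends are the
representations to be compared, and
\[
 \Phi_m(g)=\sum_{j=0}^m(-1)^{m-j}\,
 T_{m+1}\bigl(u_jg,\ \underbrace{0\cdots0}_{j+1}\underbrace{1\cdots1}_{m+1-j}\bigr)
\]
is an intertwiner between them. Its leading term is the identity, so a geometric
series inverts it.

Comparing two connections by placing them at the ends of a cylinder is an old
device of Chern--Weil theory. The principle that a representation over a cylinder
has equivalent ends is also known: see \cite{AQV} for $\infty$-local systems,
\cite{CHL} for twisted modules over simplicial cochains, and \cite{BF} for Lie
algebroids. A smooth prism formula with a finite inverse appears in \cite[\S5]{Z}.
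We thus claim no novelty for Lemmas \ref{lem:inverse} and \ref{lem:prism}. Our
contribution is the observation that two arbitrary normal cleavages always fit
together over $G\times J$, which reduces the theorem to those two lemmas.

Section \ref{sec:rep} proves the two lemmas, and section \ref{sec:split} recalls
the definition of the splitting. The theorem is stated at the start of section
\ref{sec:main} and proved in section \ref{sub:double}. Section \ref{sub:morphisms}
deduces from it that morphisms can be split as well. Section \ref{sub:verify}
checks that the splitting is well defined and is a unital representation. The
statement of the theorem presupposes these facts, and \cite{T} recalls them from
earlier work, so a reader who accepts the definition may skip that section. We
include it so that no step rests on a result of \cite{T}. The only outside tools
we use are the normalization theorem and the shuffle product.

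\section{Representations up to homotopy and cylinders}\label{sec:rep}

We write $d_i$ and $u_j$ for faces and degeneracies. For an $m$-simplex $g$ we let
$g_{a,b}$ be its face with vertices $a,a+1,\dots,b$. We put $s_kg=g_{0,k}$ and
$t_kg=g_{m-k,m}$, and abbreviate $s=s_0$, $t=t_0$. The totally degenerate
$n$-simplex at a vertex $x$ is $1_nx$, and $1x=1_1x$.

Let $J$ be the simplicial set whose $n$-simplices are all the strings
$e=e_0\cdots e_n$ of binary digits; faces delete a digit and degeneracies repeat
one. The nondecreasing strings form the interval $I=\Delta^1\subset J$. Constant
strings of any length are written $0$ and $1$. For a $q$-simplex $a$ of a
simplicial set $A$, the prism over $a$ consists of the simplices
\[
 h_ka=(u_ka,\epsilon_k)\in(A\times I)_{q+1},\qquad 0\le k\le q,
\]
where $\epsilon_k$ has $k+1$ zeros followed by $q+1-k$ ones. They satisfy the usual
identities
\begin{gather}
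 \begin{gathered}
 d_ih_k=h_{k-1}d_i\quad(i<k),\qquad d_ih_k=h_kd_{i-1}\quad(i>k+1),\\
 d_kh_k=d_kh_{k-1}\quad(k>0),\qquad d_0h_0a=(a,1),\qquad d_{q+1}h_qa=(a,0),
 \end{gathered}\label{eq:faces}\\
 h_ku_j=u_{j+1}h_k\quad(k\le j),\qquad h_ku_j=u_jh_{k-1}\quad(k>j).
 \label{eq:degs}
\end{gather}

\subsection{Cochains and intertwiners}

Let $G$ be a simplicial manifold. All graded vector bundles over $G_0$ will have
the form $E=\bigoplus_{n\ge0}E^{-n}$, possibly with infinitely many nonzero terms.
A \emph{cochain} of degree $\nu$ from $E$ to $E'$ is a sequence $A=\{A_m\}_{m\ge0}$
of smooth bundle maps $A_m\colon s^*E^{-n}\to t^*E'^{\,\nu-m-n}$ over $G_m$. Define
\begin{gather*}
 (AB)_m(g)=\sum_{k+l=m}A_k(t_kg)B_l(s_lg),\qquad \bar A_m=(-1)^mA_m,\\
 (bA)_m(g)=\sum_{i=1}^{m-1}(-1)^{m-i}A_{m-1}(d_ig).
\end{gather*}
The product is associative, and $\overline{AB}=\bar A\bar B$. Its unit $\Id$ has
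$\Id_0=\id$ and no other component. Moreover
\begin{equation}\label{eq:leibniz}
 b(AB)=(bA)B+\bar A\,(bB).
\end{equation}
Indeed, a term of $b(AB)_m(g)$ deletes an inner vertex $i$ of $g$ and cuts at a
vertex $l\ne i$. The terms with $i>l$ make up $(bA)B$, and those with $i<l$ make up
$\bar A(bB)$.

A cochain is \emph{normalized} if it vanishes on degenerate simplices. Products of
normalized cochains are normalized, because one of the two pieces $s_lg$,
$t_{m-l}g$ of a degenerate simplex $g$ is always degenerate.

A \emph{representation up to homotopy} of $G$ on $E$ is a degree one cochain $R$
from $E$ to itself with
\begin{equation}\label{eq:rep}
 \bar RR=bR.
\end{equation}
It is \emph{unital} if $R_1(1x)=\id$ and if $R_m$ vanishes on degenerate simplices
for $m\ge2$. An \emph{intertwiner} $(E,R)\to(E',S)$ is a normalized degree zero
cochain $\Phi$ with
\begin{equation}\label{eq:int}
 S\Phi=\bar\Phi R-b\Phi.
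\end{equation}
By \eqref{eq:leibniz}, products of intertwiners are intertwiners. Unital
representations and intertwiners form the category $\Rep^\infty_+(G)$. These
definitions, signs included, are those of \cite[\S2.2]{T}.

\begin{lem}\label{lem:inverse}
An intertwiner $\Phi\colon(E,R)\to(E,S)$ with $\Phi_0=\id$ is an isomorphism.
\end{lem}

\begin{proof}
The power $(\Id-\Phi)^r$ vanishes on $G_m$ for $r>m$. Hence
$\Psi=\sum_{r\ge0}(\Id-\Phi)^r$ is a normalized cochain and a two-sided inverse of
$\Phi$. By \eqref{eq:leibniz} and \eqref{eq:int},
\[
 0=b(\Phi\Psi)=\bar\Phi R\Psi-S+\bar\Phi\,b\Psi.
\]
Multiplying on the left by $\bar\Psi$ gives $R\Psi=\bar\Psi S-b\Psi$.
\end{proof}

\subsection{The prism intertwiner}

We regard $J$ as a zero-dimensional simplicial manifold. A unital representation
$T$ of $G\times J$ restricts to two unital representations of $G$, its \emph{ends}
$R_m(g)=T_m(g,0)$ and $S_m(g)=T_m(g,1)$.

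\begin{lem}\label{lem:prism}
The following formula defines an intertwiner from $R$ to $S$:
\begin{equation}\label{eq:phi}
 \Phi_m(g)=\sum_{j=0}^m(-1)^{m-j}\,T_{m+1}(h_jg).
\end{equation}
\end{lem}

\begin{proof}
This is a cochain of degree zero. If $g$ is degenerate, then each $h_jg$ is a
degenerate simplex of dimension at least two by \eqref{eq:degs}. So $\Phi$ is
normalized.

Fix $g\in G_m$. Evaluate $\bar TT=bT$ at $h_jg$, multiply by $(-1)^j$, and sum over
$j=0,\dots,m$. On the left, $h_jg$ is cut at each of its vertices. A cut at a
vertex $l\le j$ gives the pieces $(s_lg,0)$ and $h_{j-l}t_{m-l}g$. A cut at a vertex
$l+1>j$ gives the pieces $h_js_lg$ and $(t_{m-l}g,1)$. The two kinds of cut
contribute, respectively,
\begin{align*}
 \sum_{0\le l\le j\le m}(-1)^{j+m+1-l}\,T_{m-l+1}(h_{j-l}t_{m-l}g)\,R_l(s_lg)
   &=(-1)^{m+1}(\bar\Phi R)_m(g),\\
 \sum_{0\le j\le l\le m}(-1)^{j+m-l}\,S_{m-l}(t_{m-l}g)\,T_{l+1}(h_js_lg)
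   &=(-1)^m(S\Phi)_m(g).
\end{align*}
On the right we get $\sum_{j=0}^m\sum_{i=1}^m(-1)^{j+m+1-i}\,T_m(d_ih_jg)$. The
terms with $i=j$ cancel those with $i=j+1$, because $d_ih_i=d_ih_{i-1}$. By the
first line of \eqref{eq:faces}, the remaining terms add up to
\[
 \sum_{i=1}^{m-1}\sum_{j=0}^{m-1}(-1)^{m-i+j}\,T_m(h_jd_ig)=(-1)^{m+1}(b\Phi)_m(g).
\]
Equating the two sides gives \eqref{eq:int}.
\end{proof}

\section{The splitting of a higher vector bundle}\label{sec:split}

This section defines the representations that the theorem is about. The
construction is that of \cite[\S3]{T}.

\subsection{Cleavages and horizontal prisms}

A simplicial manifold $G$ is a \emph{Lie $\infty$-groupoid}, or higher Lie
groupoid, if its horn spaces $\Lambda^n_k(G)$ are manifolds and the restrictions
$G_n\to\Lambda^n_k(G)$ are surjective submersions. A simplicial vector bundle
$V\to G$ over it is a \emph{vector fibration}, or higher vector bundle, if each
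\emph{horn map}
\[
 V_n\longrightarrow V_{n,k}:=G_n\times_{\Lambda^n_k(G)}\Lambda^n_k(V)
\]
is an epimorphism of smooth vector bundles over $G_n$. Here a map into a horn space
is smooth when all its components are. The tangent bundle $TG\to G$ is the basic
example.

A \emph{cleavage} $C$ is a family of smooth subbundles $C_{n,k}\subset V_n$,
$0\le k<n$, each of which the horn map carries isomorphically onto $V_{n,k}$. It is
\emph{normal} if each $C_{n,k}$ contains all the degenerate $n$-simplices of $V$.
We fix a normal cleavage for the rest of this section.

We call a simplicial map $w\colon A\times I\to V$ \emph{horizontal at} $a\in A_q$
if $w(h_ka)\in C_{q+1,k}$ for $k=0,\dots,q$. By \eqref{eq:degs} and normality, this
always holds when $a$ is degenerate.

\begin{lem}\label{lem:fill}
Let $B\subset A$ be simplicial sets and let $f\colon A\times I\to G$ be a
simplicial map. Every lift of $f$ to $V$ defined on $A\times0\cup B\times I$
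extends uniquely to a lift $w$ on $A\times I$ that is horizontal at all simplices
outside $B$.
\end{lem}

\begin{proof}
Attach the nondegenerate simplices $a$ outside $B$ in order of increasing dimension
$q$. For each of them attach $h_qa,h_{q-1}a,\dots,h_0a$, in this order. By
\eqref{eq:faces}, $h_ka$ is attached along the horn that omits its $k$-th face.
There is therefore exactly one choice for $w(h_ka)$ in $C_{q+1,k}$ over $f(h_ka)$.
\end{proof}

\subsection{The Dold--Kan representation}

The \emph{fiber} of $V$ at $x\in G_0$ is the simplicial vector space $F_x$ whose
$n$-simplices are the vectors of $V_n$ over $1_nx$. Let $\alpha\colon I^m\to\Delta^m$
be the simplicial map that sends a vertex $(r_1,\dots,r_m)$ to the largest $i$ with
$r_i=1$, and the origin to $0$. We write simplices of $F_x\times I^m$ as
$(v;r_1,\dots,r_m)$, and use $r',r''$ for blocks of consecutive coordinates.

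\begin{prop}\label{prop:P}
There is a unique family of simplicial maps $P_g\colon F_{sg}\times I^m\to V$, for
$g\in G_m$ and $m\ge0$, such that $P_g$ lifts $(v;r)\mapsto g\alpha(r)$, is the
inclusion of the fiber when $m=0$, and satisfies the following when $m\ge1$.
\begin{enumerate}
\item[\upshape(P1)] $P_g(v;r',0,r'')=P_{d_ig}(v;r',r'')$, where the $0$ is in
position $i$, $1\le i\le m$.
\item[\upshape(P2)]
$P_g(v;r',1,r'')=P_{t_{m-i}g}\bigl(P_{s_ig}(v;r',1);r''\bigr)$, where the $1$ is in
position $i$, $1\le i<m$.
\item[\upshape(P3)] As a map on $(F_{sg}\times I^{m-1})\times I$, $P_g$ is
horizontal at every simplex $(v;r_1,\dots,r_{m-1})$ in which no $r_i$ is constant.
\end{enumerate}
For fixed $r$, the vector $P_g(v;r)$ is smooth in $(g,v)$ and linear in $v$.
\end{prop}

For $m\ge1$, the map $\alpha$ has the constant value $m$ on the face $r_m=1$. We
thus obtain
\[
 \rho_g\colon F_{sg}\times I^{m-1}\to F_{tg},\qquad \rho_g(v;r)=P_g(v;r,1).
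\]
The same remark explains why the right side of (P2) makes sense. Note that (P2)
holds trivially for $i=m$.

We now pass to chains, using two classical facts \cite{EM,GJ,May}. For a simplicial
vector space $F$, let $N(F)$ be the quotient of $F$ by the span of the degenerate
simplices, with differential $\partial=\sum_i(-1)^id_i$.
\begin{itemize}
\item \emph{Normalization.} The operator
$(\id-u_0d_1)\cdots(\id-u_{n-1}d_n)$ projects $F_n$ onto $\bigcap_{i\ge1}\ker d_i$
and identifies $N_n(F)$ with that subspace.
\item \emph{Shuffle product.} There is a natural, associative and unital product
$N(F)\otimes N(F')\to N(F\otimes F')$, given by the signed sum over shuffles. For
$v$ of degree $n$ it satisfies
$\partial(v\times z)=\partial v\times z+(-1)^nv\times\partial z$.
\end{itemize}
By the first fact, the spaces $\hat V^{-n}_x=N_n(F_x)$ form a smooth vector bundle
over $G_0$. Let $\iota$ be the fundamental $1$-chain of $I$, and let
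$\iota^k\in N_k(\mathbb R[I^k])$ be its $k$-th shuffle power. Since $\rho_g$ is
linear in $v$, we may view it as a linear simplicial map
$F_{sg}\otimes\mathbb R[I^{m-1}]\to F_{tg}$. For $v$ of homological degree $n$, put
\begin{equation}\label{eq:R}
 R_0(x)v=(-1)^{n-1}\partial v,\qquad
 R_m(g)v=(\rho_g)_*(v\times\iota^{m-1})\quad(m\ge1).
\end{equation}

\begin{prop}\label{prop:R}
Formula \eqref{eq:R} defines a unital representation up to homotopy of $G$ on
$\hat V$.
\end{prop}

This is the \emph{Dold--Kan representation} of $(V,C)$. The two propositions are
proved in section \ref{sub:verify}. In the notation of \cite[\S3.2]{T}, the map
$P(g,v)$ is the restriction of $P_g$ along
$v\times\id\colon\Delta^n\times I^m\to F_{sg}\times I^m$. Conditions (P1) and (P2)
are the boundary conditions imposed there, and (P3) expresses the canonical filling
of prisms. The second formula in \eqref{eq:R} is the normalized alternating sum of
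the maximal simplices of the face $r_m=1$.

\begin{lem}\label{lem:natural}
Let $V\to G$ and $V'\to G'$ be vector fibrations with normal cleavages $C$, $C'$
and Dold--Kan representations $R$, $R'$. Let $\phi\colon V\to V'$ be a morphism of
simplicial vector bundles over $f\colon G\to G'$ such that
$\phi(C_{n,k})\subset C'_{n,k}$ for all $n,k$. Then the induced map
$\hat\phi\colon\hat V\to\hat V'$ satisfies
$\hat\phi\,R_m(g)=R'_m(fg)\,\hat\phi$.
\end{lem}

\begin{proof}
It suffices to show that $\phi P_g=P'_{fg}\circ(\phi\times\id)$. This is clear for
$m=0$. For $m\ge1$, the two sides lift the same map, agree by induction on the
faces in (P1) and (P2), and are horizontal at the simplices in (P3). They coincide
by Lemma \ref{lem:fill}.
\end{proof}

\section{Independence of the cleavage}\label{sec:main}

\begin{thm}\label{thm:main}
Let $V\to G$ be a vector fibration over a Lie $\infty$-groupoid. Let $R^0$ and
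$R^1$ be the Dold--Kan representations of two normal cleavages $C^0$ and $C^1$.
There is an isomorphism $\Phi\colon(\hat V,R^0)\to(\hat V,R^1)$ in
$\Rep^\infty_+(G)$ with $\Phi_0=\id$.
\end{thm}

The adjoint representation of $G$ is by definition the Dold--Kan representation of
$TG\to G$. The case $V=TG$ therefore reads as follows.

\begin{cor}
All normal cleavages of the tangent bundle of a Lie $\infty$-groupoid give
isomorphic adjoint representations.
\end{cor}

\subsection{The doubling construction}\label{sub:double}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Being the nerve of a finite groupoid, $J$ is a Lie $\infty$-groupoid, and hence so
is $G\times J$. Consider the simplicial vector bundle $V\times J\to G\times J$. The
manifold $(G\times J)_n$ is the disjoint union of the open subsets
$G_n\times\{e\}$, $e\in J_n$. Over each of them, the horn maps of $V\times J$ are
copies of those of $V$. So $V\times J$ is a vector fibration, and
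\[
 C_{n,k}=\coprod_{e\in J_n}C^{e_0}_{n,k}\times\{e\},
\]
where $e_0$ is the first digit of $e$, is a cleavage of it. This cleavage contains
every simplex whose $V$-component is degenerate, since $C^0$ and $C^1$ are both
normal. In particular it is normal. Let $T$ be its Dold--Kan representation.

The inclusions $v\mapsto(v,0)$ and $v\mapsto(v,1)$ carry $C^0$ and $C^1$,
respectively, into $C$. By Lemma \ref{lem:natural}, the ends of $T$ are $R^0$ and
$R^1$. Lemma \ref{lem:prism} now gives an intertwiner $\Phi\colon R^0\to R^1$, with
$\Phi_0(x)=T_1(1x,01)$.

To compute this last map, identify the fibers of $V\times J$ at $(x,0)$ and $(x,1)$
with $F_x$. The inclusion $F_x\times I\subset V\times J$ lifts the edge $(1x,01)$
and restricts on $F_x\times0$ to the inclusion of the fiber. It is horizontal
everywhere, because the $V$-component of $h_kv=(u_kv,\epsilon_k)$ is degenerate. By
Lemma \ref{lem:fill} it equals $P_{(1x,01)}$. Hence $\rho_{(1x,01)}=\id$, and so
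$\Phi_0=\id$. By Lemma \ref{lem:inverse}, $\Phi$ is an isomorphism.
\end{proof}

\begin{rmk}
The isomorphism involves no choices beyond $C^0$ and $C^1$, and it is the identity
when they are equal. Indeed, in that case Lemma \ref{lem:natural} applies to the
projection $V\times J\to V$ and gives $T_{m+1}(h_jg)=R^0_{m+1}(u_jg)$, which
vanishes for $m\ge1$.
\end{rmk}

\subsection{Application to morphisms}\label{sub:morphisms}

In \cite{T} the theorem is deduced from the existence of an intertwiner for every
morphism of vector fibrations. Passing to graphs reverses this implication.

\begin{cor}
Let $V$ and $W$ be vector fibrations over $G$ with normal cleavages $C$ and $C'$.
For every morphism $\phi\colon V\to W$ over the identity of $G$, there is an
intertwiner between their Dold--Kan representations whose component of index zero
is $\hat\phi$.
\end{cor}

\begin{proof}
The vector fibration $V\oplus W$ has the normal cleavage $C\oplus C'$. Let $C''$ be
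the image of this cleavage under the automorphism $(v,w)\mapsto(v,w+\phi v)$; it is
again a normal cleavage. The map $v\mapsto(v,\phi v)$ carries $C$ into $C''$, and
the projection onto $W$ carries $C\oplus C'$ into $C'$. By Lemma \ref{lem:natural},
both maps induce intertwiners concentrated in index zero. Compose them, inserting
between them the isomorphism that Theorem \ref{thm:main} provides from the
representation of $C''$ to that of $C\oplus C'$.
\end{proof}

We do not claim that this intertwiner coincides with the one constructed in
\cite{T}.

\subsection{Verification of the splitting construction}\label{sub:verify}

Here we return to a single normal cleavage and prove the two propositions that
underlie the definition in section \ref{sec:split}.

\subsubsection*{Proof of Proposition \ref{prop:P}}

We argue by induction on $m$. Let $A=F_{sg}\times I^{m-1}$, and let $B\subset A$
consist of the simplices with some constant coordinate $r_i$. Then
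$A\times0\cup B\times I$ is the union of the faces that occur in (P1) and (P2). On
each of these faces the prescribed map lifts $g\alpha$, because
\[
 \alpha(r',0,r'')=\delta_i\alpha(r',r''),\qquad \alpha(r',1,r'')=i+\alpha(r''),
\]
where $\delta_i$ is the injection omitting $i$. Two such faces meet in simplices
$(v;r',r_i,r'',r_j,r''')$ with $i<j$ and with $r_i$, $r_j$ constant. Applying (P1)
and (P2) in lower dimensions, we find that both prescriptions take the following
value there:
\[
\begin{array}{c|l}
 (r_i,r_j)&\text{common value}\\ \hline
 (0,0)&P_{d_id_jg}(v;r',r'',r''')\\[2pt]
 (0,1)&P_{g_{j,m}}\bigl(P_{d_i(g_{0,j})}(v;r',r'',1);r'''\bigr)\\[2pt]
 (1,0)&P_{d_{j-i}(g_{i,m})}\bigl(P_{g_{0,i}}(v;r',1);r'',r'''\bigr)\\[2pt]
 (1,1)&P_{g_{j,m}}\bigl(P_{g_{i,j}}(P_{g_{0,i}}(v;r',1);r'',1);r'''\bigr).
\end{array}
\]
So the prescriptions glue, and Lemma \ref{lem:fill} gives a unique extension $P_g$
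satisfying (P3).

Smoothness and linearity hold on $A\times0\cup B\times I$ by induction on $m$. Any
other simplex of $A\times I$ has the form $d_kh_ka$ with $a\in A_q\setminus B_q$,
where $k$ is the number of zeros in its last coordinate. Whether or not $a$ is
degenerate, (P3) says that $P_g(h_ka)$ is obtained from the faces $P_g(d_ih_ka)$,
$i\ne k$, by the smooth linear map $V_{q+1,k}\cong C_{q+1,k}$. By \eqref{eq:faces},
each of these $d_ih_ka$ belongs to the prism over a face of $a$, or is a face of
$h_{k+1}a$, or equals $(a,0)$. The claim follows by induction on $q$ and, for fixed
$q$, descending induction on $k$. \qed

\subsubsection*{Proof of Proposition \ref{prop:R}}

The maps $R_m$ are smooth by Proposition \ref{prop:P}. For $m=0$, equation
\eqref{eq:rep} says that $\partial^2=0$. Let $m\ge1$. We have
\[
 \partial\iota^{m-1}=\sum_{i=1}^{m-1}(-1)^i\,
 \iota^{i-1}\times([0]-[1])\times\iota^{m-1-i},
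\]
where $[0]$ and $[1]$ are the vertices of $I$. By (P1) and (P2), $\rho_g$ restricts
on the faces $r_i=0$ and $r_i=1$ to $\rho_{d_ig}$ and
$\rho_{t_{m-i}g}\circ(\rho_{s_ig}\times\id)$, respectively. For $v$ of degree $n$,
the properties of the shuffle product therefore give
\[
 \partial R_m(g)v=R_m(g)\partial v+(-1)^n\sum_{i=1}^{m-1}(-1)^i
 \bigl\{R_{m-1}(d_ig)-R_{m-i}(t_{m-i}g)R_i(s_ig)\bigr\}v.
\]
Multiplied by $(-1)^{n+m}$, this is \eqref{eq:rep}.

For unitality we use the maps $\varepsilon_i\colon I^{m+1}\to I^m$, $0\le i\le m$,
of \cite[\S3.2]{T}. The map $\varepsilon_0$ deletes $r_1$, and for $i\ge1$ the map
$\varepsilon_i$ replaces the pair $r_i,r_{i+1}$ by its maximum. The maximum of two
$q$-simplices of $I$ is always one of the two. We prove by induction on $m$ that,
for $g\in G_m$,
\begin{equation}\label{eq:unit}
 P_{u_ig}(v;r)=P_g(v;\varepsilon_ir).
\end{equation}
Both sides lift the same map, since $g\alpha\varepsilon_i=(u_ig)\alpha$. By Lemma
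\ref{lem:fill}, it is enough to compare them on the prescribed faces and to check
that the right side is horizontal.

\emph{The faces $r_j=0$.} Let $\check r$ be $r$ with $r_j$ deleted. By (P1) and
induction, both sides of \eqref{eq:unit} equal
\[
 P_{d_jg}(v;\varepsilon_{i-1}\check r)\quad(j<i),\qquad
 P_g(v;\check r)\quad(j=i,\,i+1),\qquad
 P_{d_{j-1}g}(v;\varepsilon_i\check r)\quad(j>i+1).
\]

\emph{The faces $r_j=1$, $j\le m$.} Write $r=(r',1,r'')$. Cutting $u_ig$ at its
$j$-th vertex gives $g_{0,j}$ and $u_{i-j}(g_{j,m})$ if $j\le i$. It gives
$u_i(g_{0,j-1})$ and $g_{j-1,m}$ if $j>i$. By (P2) and induction, both sides of
\eqref{eq:unit} equal, in the respective cases,
\[
 P_{g_{j,m}}\bigl(P_{g_{0,j}}(v;r',1);\varepsilon_{i-j}r''\bigr),\qquad
 P_{g_{j-1,m}}\bigl(P_{g_{0,j-1}}(v;\varepsilon_i(r',1));r''\bigr).
\]

\emph{Horizontality.} Let $a=(v;r_1,\dots,r_m)$ be a $q$-simplex in which no $r_l$
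is constant. If $i<m$, then $\id\times\varepsilon_i$ sends $h_ka$ to
$h_k\bigl(v;\varepsilon_i(r_1,\dots,r_m)\bigr)$, and no coordinate of
$\varepsilon_i(r_1,\dots,r_m)$ is constant. If $i=m\ge1$, it sends $h_ka$ either to
$h_k(v;r_1,\dots,r_{m-1})$ or to $u_ka$. If $i=m=0$, it sends $h_ka$ to $u_ka$. In
every case $P_g$ maps the result into $C_{q+1,k}$, by (P3) or by normality. This
proves \eqref{eq:unit}.

For $m=0$, equation \eqref{eq:unit} gives $R_1(1x)=\id$. For $m\ge1$, the map
$\varepsilon_i$ sends the face $r_{m+1}=1$ into the face $r_m=1$. Hence
$\rho_{u_ig}=\rho_g\circ(\id\times\kappa)$ for a simplicial map
$\kappa\colon I^m\to I^{m-1}$. All $m$-simplices of $I^{m-1}$ are degenerate, so
$\kappa_*\iota^m=0$ and $R_{m+1}(u_ig)=0$. \qed

\begin{thebibliography}{99}

\bibitem{AC} C.~Arias Abad and M.~Crainic, \emph{Representations up to homotopy and
Bott's spectral sequence for Lie groupoids}, Adv. Math. 248 (2013), 416--452.

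\bibitem{AQV} C.~Arias Abad, A.~Quintero V\'elez and S.~V\'elez V\'asquez,
\emph{An $\mathsf A_\infty$ version of the Poincar\'e lemma}, arXiv:1808.06682.

\bibitem{BF} O.~Brahic and P.~Frejlich, \emph{Homotopy of representations up to
homotopy}, arXiv:2607.14060.

\bibitem{CHL} J.~Chuang, J.~Holstein and A.~Lazarev, \emph{Maurer--Cartan moduli
and theorems of Riemann--Hilbert type}, arXiv:1802.02549.

\bibitem{HT} M.~del Hoyo and G.~Trentinaglia, \emph{Higher vector bundles},
arXiv:2109.01062.

\bibitem{EM} S.~Eilenberg and S.~Mac Lane, \emph{On the groups $H(\Pi,n)$, I},
Ann. of Math. 58 (1953), 55--106.

\bibitem{GJ} P.~G.~Goerss and J.~F.~Jardine, \emph{Simplicial Homotopy Theory},
Birkh\"auser, 1999.

\bibitem{GM} A.~Gracia-Saz and R.~A.~Mehta, \emph{VB-groupoids and representation
theory of Lie groupoids}, J. Symplectic Geom. 15 (2017), 741--783.

\bibitem{May} J.~P.~May, \emph{Simplicial Objects in Algebraic Topology},
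Van Nostrand, 1967.

\bibitem{T} G.~Trentinaglia, \emph{The adjoint representation of a higher Lie
groupoid}, arXiv:2312.14908.

\bibitem{Z} Q.~Zeng, \emph{Coefficient Riemann--Hilbert for an affine singular
foliation}, arXiv:2611.09978.

\end{thebibliography}

\end{document}
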